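\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Cen}[2]{\mathbf{C}_{#1}(#2)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Class sizes and solvability]{Conjugacy class sizes with multiplicities do not determine solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solvable and a nonsolvable finite group can have the same number of conjugacy classes of every size. This answers a question of Camina and Camina. In particular, the class-size invariants that Schroeder and Tong-Viet introduced as duals of the Dijkgraaf--Witten invariants of surfaces do not decide solvability, even when they are known exactly in every genus.
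\end{abstract}

\maketitle

\section{Introduction}

A basic problem in finite group theory is to decide which properties of a group can be read from numerical data. Motivated by Dijkgraaf--Witten theory, Schroeder and Tong-Viet \cite{ST} studied higher-genus versions of the commuting probability, among them
\[
\widetilde q_h(G)=\frac1{|G|}\sum_{C\in\mathrm{Cl}(G)}\frac1{|C|^{h-1}} .
\]
They showed that a large value of any one of these numbers with $h\ge1$ forces $G$ to be solvable. One would like to know whether all of them together decide solvability. Given $|G|$, knowing all of them amounts to knowing the class sizes of $G$ with multiplicities. The closest known results are these.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item The class sizes with multiplicities determine nilpotency (Cossey, Hawkes, Mann \cite{CHM}).
\item A simple group is determined by its order and its set of class sizes (see Gorshkov, Vasil'ev \cite{GV}).
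\item The set of class sizes, without multiplicities, does not determine solvability (Navarro \cite{N}).
\item The element orders with multiplicities do not determine solvability (Piwek \cite{P}, M\"uller \cite{M}).
\end{enumerate}
Camina and Camina asked whether the class sizes with multiplicities determine solvability \cite[Question 2(i)]{CC}, and Vasil'ev recently posed the problem again \cite[Problem 3.9(1)]{V}. We show that they do not.

\begin{theorem}\label{t:main}
There exist a nonsolvable group $G_1$ and a solvable group $G_2$ which have, for every $m$, the same number of conjugacy classes of size $m$. Both are finite $\{2,3,7\}$-groups.
\end{theorem}

Taking direct powers, we obtain the following.

\begin{corollary}
There are finite groups $G_1$ with arbitrarily many nonabelian composition factors, and solvable groups $G_2$, such that $|G_1|=|G_2|$ and $\widetilde q_h(G_1)=\widetilde q_h(G_2)$ for all $h$.
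\end{corollary}

Here is the idea. We start with a nonsolvable group $T_1$ and a solvable group $T_2$ having the same numbers of subgroups of certain types, and let them act on large $2$-groups of class two. In the semidirect products, most centralizer orders then agree. The error is corrected by letting the commutator map degenerate along prescribed subspaces. We must show that such corrections can be installed in large numbers, that they span enough, that they can be used with either sign, and that no congruence prevents exact equality.

\begin{remark}
The use of direct products to equalize counts is due to Piwek \cite{P}, and our starting pair is a close relative of M\"uller's example \cite{M}. We also use standard devices: marks and M\"obius inversion over subgroups \cite{H}, Heisenberg groups of bilinear maps, and the linearization of products by Schur complements, as in \cite{Va}. The proof needs neither the classification of finite simple groups nor a computer. The groups obtained are extremely large. We make no claim about their character degrees.
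\end{remark}

Section \ref{s:prelim} contains a class-size formula and the starting pair. Section \ref{s:pencils} constructs the corrections. Sections \ref{s:cong} and \ref{s:labels} deal with congruences, and Section \ref{s:span} with spanning and signs. Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\medskip\noindent\textbf{Notation.}
All groups are finite $\{2,3,7\}$-groups. Modules are finite and over $\F=\F_2$. We write $kR$ for the direct sum of $k$ copies of $R$, $R^*$ for the dual, and $R^L$ for the fixed points of $L$. We use variables $x,y,z$ and put
\[
\|2^a3^b7^c\|=x^ay^bz^c,\qquad \|L\|=\|\,|L|\,\|,\qquad X=2/x,\quad Y=3/y,\quad Z=7/z .
\]
The \emph{mass} of a polynomial is its value at $x=y=z=1$. Unless we say otherwise, \emph{degree} means degree in $x$.

\section{Preliminaries}\label{s:prelim}

For a group $G$, put
\[
f(G)=\frac1{|G|}\sum_{g\in G}\|\Cen Gg\|,\qquad f_n(G)=\frac1{|G|}\sum_{g^n=1}\|\Cen Gg\| .
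\]
Our goal is to achieve $f(G_1)=f(G_2)$. A class of size $2^a3^b7^c$ contributes $f_1(G)X^aY^bZ^c$ to $f(G)$. To \emph{normalize} means to divide by $f_1(G)$.

Let $T=T_0\times C$, where $C$ is abelian of exponent dividing $21$. A \emph{weight} is a function $\alpha$, with values in $\mathbb R[x^{\pm1}]$, on the pairs $(g,L)$ with $L\le T$ and $g\in\mathbf Z(L)$. With $\mu$ the M\"obius function of the subgroup lattice, define
\[
\theta(g,L)=\sum_{\langle g\rangle\le L'\le L}\mu(L',L)\|L'\|,\qquad
\Phi_g(\alpha)=\frac1{|T|}\sum_L\alpha(g,L)\,\theta(g,L).
\]
Note that $\theta(g,L)$ has mass zero unless $L=\langle g\rangle$. A $T$-set $\Omega$ (for instance a module) and a $C$-module $\Lambda$ give the weights
\[
[\Omega](g,L)=|\Omega^L|,\qquad \wh\Lambda(g,L)=|\Lambda^L|\,(x/2)^{\dim\Lambda^g}.
\]
Thus $\wh{e\F}=x^e$. By M\"obius inversion,
\[
\Phi_g([\Omega]\wh\Lambda)=\frac{(x/2)^{\dim\Lambda^g}}{|T|}\sum_{w\in(\Omega\times\Lambda)^g}\|\Cen Tg_w\| .
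\]
So on such weights $\Phi$ is multiplicative over direct products of groups, and $\sum_{g^n=1}\Phi_g([T/L])=f_n(L)$.

A $T$-module is \emph{admissible} if it has the form $P=\bigoplus_k\F[\Omega_k]\otimes E_k$, where $T$ acts on each $E_k$ through a group of odd order. Then $[P^*]=[P]$. A \emph{pencil} on $P$ over a $C$-module $D$ is a family $b_\lambda=\bigoplus_k1\otimes b^k_\lambda$ $(\lambda\in D)$, where each $b^k\colon D\to\mathrm{End}(E_k)$ is linear and $T$-equivariant. Put
\[
V=P\oplus P^*,\qquad V_\lambda=\ker b_\lambda\oplus\ker b_\lambda^*,\qquad \Lambda(v)=\{\lambda\in D: v\in V_\lambda\}.
\]
We call $V_\lambda$ the \emph{radical} at $\lambda$. The \emph{support} is the set of $\lambda\neq0$ with $V_\lambda\ne0$, and the pencil is \emph{nonsingular} if its support is empty. The \emph{excess} of the pencil is the weight
\[
(g,L)\longmapsto\sum_{0\ne v\in V^L}\bigl(\wh{\Lambda(v)}(g,L)-1\bigr).
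\]
This makes sense because $\Lambda(v)$ is $L$-invariant. In a direct sum of pencils with disjoint supports, the excesses add. We set
\[
\alpha_b=[V]-1+\wh D+(\text{excess of }b).
\]
Define $\beta\colon P\times P^*\to D^*$ by $\beta(p,q)(\lambda)=q(b_\lambda p)$. The set $P\times P^*\times D^*$ is a $2$-group under
\[
(p,q,u)(p',q',u')=(p+p',\,q+q',\,u+u'+\beta(p,q')).
\]
Let $G_b$ be its semidirect product with $T$.

\begin{lemma}\label{l:formula}
We have $f(G_b)=\sum_{g\in T}(x/2)^{\dim V^g}\Phi_g(\alpha_b)$.
\end{lemma}

\begin{proof}
Fix $g$, and let $m$ be the odd part of its order. Define $\tau\colon V\to V^g$ by $\tau(\omega\otimes e)=\sum_{0\le i<ml}g^i(\omega\otimes e)$, where $l$ is the length of the $g$-orbit of $\omega$. This map commutes with $\Cen Tg$. If $R$ is an intersection of radicals $V_\lambda$ with $\lambda\in D^g$, then Maschke's theorem shows that $R$ is a $\langle g\rangle$-summand of $V$ and that $\tau$ maps $R$ onto $R^g$ with kernel $[R,g]$. This includes $R=V$.

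Let $u\in G_b$ have image $vg$ in $V\rtimes T$. Put $w=\tau(v)$, $\Sigma=\Cen Tg_w$ and $\Lambda=\Lambda(w)^g$. The centralizer of $vg$ is an extension of $V^g$ by $\Sigma$. It acts on the set of $D^*$-classes in $uD^*$, which is an affine space over $(D^g)^*$. The order of $\Cen{G_b}u$ is $|D^g|$ times the order of the stabilizer of the class of $u$.

The subgroup $V^g$ acts by translations, given by commutators with $v$. An element $\lambda\in D^g$ annihilates all of them if and only if $v\in V_\lambda+[V,g]$, that is, $\lambda\in\Lambda$. Hence $\Sigma$ acts on a quotient affine space over $\Lambda^*$, and
\[
|\Cen{G_b}u|=|V^g|\,|\Lambda|\,|\Sigma_{\bar u}|,
\]
where $\bar u$ is the point determined by $u$.

This affine action has a fixed point. Indeed, after conjugating we may assume $v\in R=\bigcap_{\lambda\in\Lambda}V_\lambda$. Modulo the annihilator of $\Lambda$ in $D^*$, the group $R\rtimes\Sigma$ lifts to a subgroup, and the centralizer of $vg$ in $R\rtimes\Sigma$ maps onto $\Sigma$. So the affine space is isomorphic to $\Lambda^*$ as a $\Sigma$-set, and hence to $\Lambda$, which has the same marks. Averaging over $u$ gives
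\[
f(G_b)=\frac1{|T|}\sum_g\ \sum_{w\in V^g}(x/2)^{\dim V^g+\dim\Lambda(w)^g}\sum_{\lambda\in\Lambda(w)^g}\|\Cen Tg_{w,\lambda}\| .
\]
M\"obius inversion finishes the proof.
\end{proof}

We now define the starting pair. Let $H=7{:}3$ and $\widetilde H=\mathrm{A\Gamma L}_1(8)=2^3{:}H$. Let $U=(2^3\times2^3)\rtimes\mathrm{SD}_{16}$, where $Q_8\le\mathrm{SD}_{16}$ acts trivially and the other elements swap the two factors. Put $U_0=2^6\times Q_8$. Let $U/U_0$ act on $H\times C_3$ by inverting $C_7\times C_3$ and centralizing a complement of $C_7$ in $H$. Put
\[
K_1=\mathrm{PGL}_2(7)\times C_3\times H\times U_0,\qquad K_2=\bigl((H\times C_3)\rtimes U\bigr)\times\widetilde H .
\]
These groups have the same order, exponent $168$, and abelian Sylow $3$- and $7$-subgroups. Only $K_2$ is solvable.

\begin{lemma}\label{l:pair}\leavevmode
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $B$ has odd order and $i\ge0$, then $|\mathrm{Hom}(B\times C_{2^i},K_1)|=|\mathrm{Hom}(B\times C_{2^i},K_2)|$.
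\item The difference $f_n(K_1)-f_n(K_2)$ has mass zero. If $n$ is odd, it is divisible by $x-1$.
\item Normalized, $f_7(K_1)=(1+X^4Y)(1+2Y)$ and $f_7(K_2)=(1+XY)(1+2X^3Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=|\mathrm{Hom}(B,H)|$ and $k=|\mathrm{Hom}(B,C_3)|$. In both $\mathrm{PGL}_2(7)$ and $\widetilde H$, the nontrivial subgroups of odd order are $28$ copies of $C_3$, eight of $C_7$ and eight of $H$. So each group receives $8h-28k+21$ homomorphisms from $B$. This gives (a) for $i=0$.

For $i=1,2,3$, put $\nu=\frac14,\frac12,1$ respectively, and sum $|\mathrm{Hom}(B,\mathbf C(t))|$ over the solutions of $t^{2^i}=1$. In $\mathrm{PGL}_2(7)$ there are $28$ involutions with centralizer $\mathrm D_{12}$. The other nontrivial $2$-elements number $21$, $42$ and $84$, of orders $2$, $4$ and $8$, and their centralizers are $2$-groups. So the sum is $8(h+21\nu)$. For $\widetilde H$ it is $(8h-28k+21)+7(4k-3)=8h$. There are $s=128,512,512$ solutions in $U_0$ and $\nu s=32,256,512$ in $U\setminus U_0$. So the sum for $(H\times C_3)\rtimes U$ is $sk(h+21\nu)$. Both sides of (a) therefore equal $8skh(h+21\nu)$.

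The first part of (b) follows from (a). For the rest, compare the elements of odd order in $\mathrm{PGL}_2(7)$ with those in $\widetilde H$, and those in $C_3\times H$ with those in $(H\times C_3)\rtimes U$.
\end{proof}

From now on $N=21^6$. We consider groups $T_i=K_i^N\times Q\times C$ for $i=1,2$, and call them the two \emph{sides}. A subgroup $L\le T_i$ is \emph{matched} if its projection to $K_i^N$ is the direct product of a cyclic $2$-group and a group of odd order. Cyclic subgroups are matched.

Lemma \ref{l:pair}(a) passes to direct powers and, by induction over quotients, to injective homomorphisms. So the matched subgroups of the two sides correspond bijectively, by isomorphisms which preserve both the projection to $Q\times C$ and the intersection with $Q\times C$. A pair of weights, one on each side, is \emph{natural} if it respects this correspondence.

\section{Pencils with prescribed radicals}\label{s:pencils}

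Let $d=\dim D$. Let $\E$ be a finite field of characteristic $2$, and let $\phi\colon D\to\E$ be a linear map whose kernel $W$ is a submodule. Then $c\otimes u\mapsto c\otimes\phi(c^{-1}\lambda)u$ is a pencil on $\F[C]\otimes\E$. It vanishes on $W$ and is invertible elsewhere. We call it a \emph{scalar pencil with kernel $W$}. Such pencils exist on $m\F[C]$ whenever $m\ge\dim D/W$. The square of a scalar pencil is again one.

\begin{lemma}\label{l:gate}\leavevmode
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $m\ge d$, then $m(\F\oplus\F[C])$ carries a nonsingular pencil.
\item Let $b$ be a pencil on a $C$-module $E$ over a submodule $D_1\le D$. There is a pencil over $D$ on $E\oplus m\F[C]$, with $m=O(d^2\dim E)$, which is invertible off $D_1$ and is the direct sum of $b_\lambda$ and an invertible map for $0\ne\lambda\in D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\iota$ and $\pi$ for the inclusion of, and the projection onto, a direct summand of a free module. For (a), take $\left(\begin{smallmatrix}0&\pi c\\ c\iota&c^2\end{smallmatrix}\right)$, with $c$ a nonsingular scalar pencil. Its Schur complement is $\pi\iota=1$.

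For (b), let $\E$ have degree $h=\max(d,2)$. Make $E$ a summand of a sum $E_0$ of $\dim E$ copies of $\F[C]\otimes\E$. Let $a$ and $c$ be scalar pencils on $E_0$ with kernels $D_1$ and $0$. Extend $b$ to $D$ by an equivariant projection onto $D_1$.

Given pencils $m_0,\dots,m_k$ and nonsingular pencils $c_1,\dots,c_k$ on $E_0$, we can adjoin $k$ copies of $E_0$ to $E$. Put the $c_i$ on the diagonal, and put $m_0\iota,m_1,\dots,\pi m_k$ along a path from $E$ through these copies and back to $E$. This adds $\pi m_kc_k^{-1}\cdots c_1^{-1}m_0\iota$ to the Schur complement on $E$.

Now $2^h-1$ is a sum of $h$ powers of $2$, and also of $h+1$ powers of $2$. Use these as exponents. Attach to $b$ one path made of $h+1$ powers of $a$ and $h$ powers of $c$. Attach a second path made of $h+1$ powers of each, then $\iota b\pi$, then again $h+1$ powers of each. Off $D_1$ the Schur complement is $b+1+b=1$. On $D_1$ the first and last maps of both paths vanish.
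\end{proof}

\begin{lemma}\label{l:blocks}
Let $R$ be admissible, $\Lambda$ a $C$-module and $C'\le C$. Suppose that $D$ contains a copy of $\F[C/C']\otimes\Lambda$ in case (I), or of $\Lambda$ in case (II). Then there is a pencil supported in this copy with excess
\begin{align*}
\text{(I)}\quad&[C/C']\,([R]^2-1)(\wh\Lambda-1),\\
\text{(II)}\quad&([R]-1)(\wh\Lambda-1)+([\Lambda]-1)[R]([R]-1)(x-1).
\end{align*}
It lives on $\F[\Omega]\otimes m\F[C]$, where the $T_0$-set $\Omega$ depends only on $R$. Here $m=O(d^2)$ in case (I) and $m=O(d^3)$ in case (II).
\end{lemma}

\begin{proof}
For (I), apply Lemma \ref{l:gate}(b) for the group $C'$ to the zero pencil on $\F$ over $1\otimes\Lambda$, and induce to $C$. For (II), apply it to the pencil $\pi c$ over $\Lambda$, where $c$ is a nonsingular scalar pencil and $\pi$ is an equivariant projection whose kernel is spanned by a nonzero fixed vector $w$. The kernels $\langle c_\lambda^{-1}w\rangle$ are distinct for distinct $\lambda\ne0$, while the kernel of the transpose is a constant line.

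In both cases, add a nonsingular pencil to make the module free, and tensor with $R$. This gives the stated excess. Finally, choose an admissible $R'$ such that $R\oplus R'$ is a permutation module, and add the tensor product of $R'$ with a nonsingular scalar pencil.
\end{proof}

We call these pencils \emph{blocks}. The next lemma lets many pencils share one space.

\begin{lemma}\label{l:glue}
Let $D=D_0\oplus D_1\oplus\dots\oplus D_k$ with $D_1,\dots,D_k\ne0$, and put $h=d+2$. For $i\ge1$, let $b^i$ be a pencil over $D_i$ on $m_i\F[C]$, where $h\mid m_i$. Let $m=\max m_i$. There is a pencil over $D$ on $4m\F[C]$, supported in $D_1\cup\dots\cup D_k$, such that its radicals at the nonzero elements of $D_i$ are those of the pencil $0\oplus b^i$ on $2m_i\F[C]$. The identification is by an embedding that depends only on $i$, and the images for different $i$ meet trivially.
\end{lemma}

\begin{proof}
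Let $\E$ have degree $h$. Choose pairwise independent $u_1,\dots,u_k\in\E^2$ and linear injections $\phi_i\colon D_i\to\E$. For $1\le l\le m/h$, consider $\sum_is_i\phi_i(\lambda_i)M_i$. Here $M_i=u_iu_i^{\top}$ if $i\ge1$ and $l\le m_i/h$, and $M_i=1$ otherwise. For $\lambda\neq0$, its determinant is a nonzero quadratic polynomial in the $s_i$, unless the sum consists of one term of rank one. Since $|\E|=2^{d+2}$, we can choose nonzero $s_i$ at which none of these nonzero polynomials vanishes.

Take the direct sum over $l$, and let $\lambda$ act on the $c$-th copy of this sum as $c^{-1}\lambda$ does, for $c\in C$. We get a pencil $A$ on $2m\F[C]$. For $0\ne\lambda\in D_i$ with $i\ge1$, it has a constant kernel $E_i\cong m_i\F[C]$ and a constant image $I_i$. At all other nonzero $\lambda$ it is invertible.

Let $\tilde b^i$ be $b^i$, preceded by a projection onto $E_i$ and followed by an isomorphism onto a complement of $I_i$. Take $\left(\begin{smallmatrix}A&\sum\tilde b^i\\0&A\end{smallmatrix}\right)$. At $0\neq\lambda\in D_i$ its kernel is $E_i\oplus\ker b^i_\lambda\le E_i\oplus E_i$, and similarly for the transpose.
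\end{proof}

\section{A congruence for the starting pair}\label{s:cong}

In this section all spans are over $\ZZ[\frac12,x^{\pm1}]$. Let $\mc B$ be the ring spanned by the weights $[R]$ with $R$ admissible. It contains $[T/T']$ whenever $T'$ is normal of prime index, since the regular orbits of $C_2$, $C_3$, $C_7$ are $[\F[C_2]]-2$, $[\F_4]-1$, $[\F_8]-1$. Similarly $[H/C_3]=[\F_8]-1$. Let $\mc H\subseteq\mc B$ be spanned by $(x-2)\mc B$ and the weights $[C/C']([R]^2-1)$. Put
\[
\mc M=(x-1)\mc H+\sum_\Lambda(x-2)(\wh\Lambda-1)\mc B .
\]

\begin{lemma}\label{l:M}\leavevmode
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $\alpha\in\mc M$, then $(2x)^c\alpha$ is an integer combination of excesses of blocks for all large $c$.
\item The span $\mc H$ is closed under products and under multiplication by $[C/C']$. It contains $3\beta$ and $[C/C']\beta$ whenever $|C:C'|=3$ and $\beta=[T/T']$ with $|T:T'|\le2$.
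\end{enumerate}
\end{lemma}

\begin{proof}
If $a(\Lambda)$ denotes the excess (II), then
\[
a(\Lambda\oplus\F)-2a(\Lambda)-a(\F)=([R]-1)(x-2)(\wh\Lambda-1).
\]
Also $x^e(\wh\Lambda-1)=(\wh{\Lambda\oplus e\F}-1)-(\wh{e\F}-1)$ and $[\F]-1=1$. This gives (a).

The closure properties in (b) are clear. Writing $\beta_k$ for the regular orbit of a quotient $C_k$, the rest follows from
\begin{gather*}
[\F]^2=4,\qquad [\F[C_2]]^2=4+6\beta_2,\qquad [\F[C_3]]^2=4+20\beta_3,\\
[\F[C_6]]^2=4+6\beta_2+20\beta_3+670\beta_2\beta_3 .\qedhere
\end{gather*}
\end{proof}

Let $\mc R=\ZZ[\frac12,x^{\pm1},Y,Z]$ and $\mf h=(3,Y,x-2)$. Modulo $\mf h$, a normalized $f_n$ counts the classes of $3'$-size with $g^n=1$. We will use two groups with subgroups of index $2$:
\[
Q_1=3^2{:}4\ \ge\ Q_1'=3^2{:}2,\qquad Q_2=C_3\rtimes\mathrm D_8\ \ge\ Q_2'=C_3\times2^2 .
\]
Here $Q_1$ is Frobenius, and $\mathrm D_8$ acts with kernel $2^2$. If $3\mid n$, the counts for $Q_1$ and $Q_1'$ are $3$ and $5$. If $n$ is even and prime to $3$, the counts for $Q_2$ and $Q_2'$ are $3$ and $4$. So for each divisor $n\ne1,7$ of $168$ there is $k$ such that, after normalizing,
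\begin{equation}\label{e:Q}
f_n(Q_k)\in\mf h,\qquad f_n(Q_k')\notin\mf h .
\end{equation}

A \emph{cofactor} is a group $Q\times C$ with $Q$ solvable of exponent dividing $168$. We work in the ring $\prod_{n\mid168}\mathbb Q(x,y,z)$, and write $\ff(L)=(f_n(L))_n$ and $\mathbf\Phi(\alpha)=(\sum_{g^n=1}\Phi_g(\alpha))_n$.

\begin{lemma}\label{l:cong}
There are a cofactor and weights $\alpha_i\in\mc M(T_i)$ such that $\ff(T_1)-\ff(T_2)=\mathbf\Phi(\alpha_1)-\mathbf\Phi(\alpha_2)$.
\end{lemma}

\begin{proof}
Consider the quotients $\mathbf\Phi(\alpha)/\ff(Q\times C)$, where $\alpha$ is a weight on a cofactor. Let $\mc A$, $\mf N$ and $\mf H$ consist of those with $\alpha$ in $\sum\wh\Lambda\mc B$, in $\sum(\wh\Lambda-1)\mc B$ and in $\mc H$, respectively. Taking direct products of cofactors shows that $\mc A$ is a ring, that $\mf N$ is an ideal, and that $\mf H$ is closed under sums and products.

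Let $\mc I$ be the $\mc A$-module generated by $\mathbf\Phi(\mc B(K_1^N))$ and $\mathbf\Phi(\mc B(K_2^N))$. Put $\Delta=\ff(K_1)^N-\ff(K_2)^N$. Since $\Delta=(x-1)\Delta-(x-2)\Delta$, the lemma follows from the two claims below by clearing denominators.

Note that $\ff(Q')/\ff(Q)\in\mc A$ if $Q'$ is subnormal in $Q$, and that $\ff(C_3)/\ff(H)\in\mc A$. Let $e_m$ be the idempotent supported on the multiples of $m$. Then $e_{2^i}\in\mc A$, because $\ff(C_{2^{i-1}})/\ff(C_{2^i})=X(1-e_{2^i}/2)$.

\medskip
\textbf{Claim 1}: $\Delta\in\mf N\mc I$.

It suffices to check this in $\mc O=\mc A_{\mf p}$ for each maximal ideal $\mf p\supseteq\mf N$. The ring $\mc O$ embeds in a product of some of our fields, and its image in each has the same residue field. Let $\ell\ne2$ be the residue characteristic. Write $\equiv$ for congruence modulo $\mf N\mc O$. Then $x\equiv1$.

For $p=2^k-1\in\{3,7\}$, put $u_p=1+(p-1)e_p$ and $a_p=\ff(C_p)=\|p\|u_p/p$. The module $\Lambda=\F_{p+1}$ for $C=C_p$ gives
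\begin{equation}\label{e:move}
(x^k-p-1)u_p^{-1}+x^ka_p^{-1}\in\mf N .
\end{equation}
If $p\ne\ell$, it follows that $u_p^{-1}\in\mc O$, then that $(p-1)e_p\in\mc O$, and then that $\|p\|\equiv1$.

Suppose that $\ell\in\{3,7\}$, and let $r\in\{2,3,7\}\setminus\{\ell\}$. For the Frobenius group $\Gamma_k=\ell^{6k}{:}r$ we have
\[
r\,\ff(\Gamma_k)=a_\ell^{6k}+\eta_k+(r-1)e_r\|r\|,\qquad \eta_k=(\|r\|-1)(\|\ell\|/\ell)^{6k}.
\]
As $\Gamma_2$ is normal in $\Gamma_1\times\Gamma_1$, both $\eta_1/\ff(\Gamma_1)$ and $\eta_2/\ff(\Gamma_1)^2$ lie in $\mc O$. Since $\eta_1^2=(\|r\|-1)\eta_2$, the first of these has square $\equiv0$. Dividing the identity for $k=1$ by $\ff(\Gamma_1)$, we see that $a_\ell^6/\ff(\Gamma_1)$ divides a unit, so it is a unit. Therefore
\[
\delta_r=(\|r\|-1)u_\ell^{-6}\in\mc O,\qquad \delta_r^2\equiv0 .
\]
In a field factor where $e_\ell=0$, \eqref{e:move} gives $a_\ell^{-1}\equiv\ell$. In one where $e_\ell=1$, it gives $a_\ell^{-1}\equiv1$ modulo $\delta_2$. These residues differ, so $e_\ell$ is $0$ or $1$ in $\mc O$.

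Put $\pi=a_\ell^t$ if $\ell\in\{3,7\}$ and $e_\ell=0$, where $\ell^t=|K_i|_\ell$. Put $\pi=1$ otherwise. We show that for every $L\le K_i$, the element $\ff(L)/\pi$ lies in $\mc O$ and is congruent to its mass modulo an ideal $\mf a$. This ideal is generated by $\mf N$ and at most two elements $\delta$ with $\delta^2\equiv N\delta\equiv0$.

If $\ell\notin\{3,7\}$, this is clear, with $\mf a=\mf N\mc O$.

Suppose that $e_\ell=0$. Each class contributes to $\ff(L)/\pi$ a product of idempotents $e_m$, a nonnegative power of $a_\ell^{-1}$, and powers of $\|r\|/r$ with $r\ne\ell$. This settles $\ell=7$. For $\ell=3$, the idempotent $e_7$ occurs only with a positive power of $a_3^{-1}=Y$, since no element of order $7$ centralizes a Sylow $3$-subgroup of $K_i$. Moreover $e_7Y\in\mc O$, because
\[
\ff(C_3)/\ff(H)=Z\bigl(1-2e_7Y/(1+2Y)\bigr).
\]
So we adjoin $\delta=e_7(Y-3)$.

Suppose that $e_\ell=1$. We adjoin the two elements $\delta_r=(\|r\|-1)/\ell^6$. If $\ell=3$, then $\ff(H)=y(z+14)/21+2ze_7/7$ has residue $5/7$ or $1$ according to the value of $e_7$. Since $\ff(H)^{-1}\in\mc O$, the idempotent $e_7$ is constant. So all the $e_m$ lie in $\mc O$. It remains to see that $\ff(L)$ has $\ell$-integral coefficients once both variables $\|r\|$ are set to $1$. The Sylow $\ell$-subgroups are abelian, so $|\Cen Lg|_\ell=|\Cen Ls|_\ell$, where $s$ is the $\ell'$-part of $g$. By Frobenius' theorem, the number of $\ell$-elements in $\Cen Ls$ is divisible by $|\Cen Ls|_\ell$. This gives the integrality.

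By Lemma \ref{l:pair}(b), $\ff(K_1)/\pi$ and $\ff(K_2)/\pi$ are congruent modulo $\mf a$. As $\mf a^3+N\mf a\subseteq\mf N\mc O$, the binomial theorem gives $\Delta\in\pi^N\mf N\mc O$.

Finally we show that $\pi^N\in\mc I_{\mf p}$. Take $L=L'\times L''\le K_2$ as follows. Let $L'=H\times C_3\times U_0$ if $\ell=3$, and $L'=C_7\times C_3\times U_0$ otherwise. Let $L''=2^3$ if $\pi=1$, and $L''=2^3{:}\ell$ otherwise. Then $[K_2/L]\in\mc B$. The number of solutions of $g^n=1$ in $H$ is $1$, $7$, $15$ or $21$, and it follows that the mass of $\ff(L)/\pi$ is a unit. Thus $\ff(L)/\pi$ is a unit, and $\ff(L)^N\in\mc I$.

\medskip
\textbf{Claim 2}: $\Delta\in\mf H\,\ff(K_1)^N+\mf H\,\ff(K_2)^N$.

Let $n\ne1,7$, and let $q,q'\in\mc R$ be the normalized polynomials in \eqref{e:Q}. The element $r=\ff(Q_k')/\ff(Q_k)$ has $n$-component $Xq'/q$. Substitute for $Y$ whichever of $a_3^{-1}$ and $3a_3^{-1}$ has $n$-component $Y$. By Lemma \ref{l:M}(b), the element $Xq'-qr$ then lies in $\pm1+\mf H$, and its $n$-component is zero. Multiplying these elements, we find $\epsilon\in1+\mf H$ supported on $n\in\{1,7\}$.

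At $n=1$ we have $\Delta=0$. At $n=7$, Lemma \ref{l:pair}(c) gives $\Delta/\ff(K_2)^N=(x-2)Yp/q$, with $p$ and $q$ polynomials in $X,Y$ over $\ZZ[\frac12]$, and $q\equiv1$ modulo $Y$. The element $\omega=X^{-1}\ff(H)/\ff(7{:}6)-1$ is $0$ at $n=1$ and $(2-X)Y/(1+XY)$ at $n=7$. Substituting $a_3^{-1}$ for $Y$, we get
\[
\epsilon q(2-X)\Delta=(x-2)\,\epsilon p(1+XY)\omega\,\ff(K_2)^N\in\mf H\,\ff(K_2)^N .
\]
Since $\epsilon q(2-X)\in1+\mf H$, the claim follows.
\end{proof}

\section{The acting groups and their labels}\label{s:labels}

We will arrange that $\dim V^g$ depends only on a label attached to $g$. An \emph{ordinary label} consists of an order $o\ne1$ dividing $168$ and, optionally when $o\equiv2\pmod4$, a flag. To each ordinary label $\gamma$ we attach nine \emph{special labels} with the same order and flag. They are denoted by $\gamma^+$, $\gamma(1,m)$ and $\gamma(2,m)$, where $m\mid21$. There is also the label $1$, of order $1$.

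For each label $\gamma\ne1$ of order $2^io'$, with $o'$ odd, take three groups:
\begin{itemize}[nolistsep]
\item $S_\gamma=C_{2^i}\times\prod_{p\mid o'}\mathrm D_{2p}$;
\item $S'_\gamma$, the same group with $7{:}6$ in place of $\mathrm D_{14}$;
\item $S''_\gamma=C_{2^i}\times C_{o'}$.
\end{itemize}
Let $A_\gamma$, $A'_\gamma$, $A''_\gamma$ be their evident normal cyclic subgroups of order $2^io'$.

We now fix $T_i=K_i^N\times Q\times C$. The group $Q\times C$ is the direct product of the cofactor from Lemma \ref{l:cong}, the group $Q_1^2\times Q_2^2$, all the $S_\gamma,S'_\gamma,S''_\gamma$, and a group $C_*=(C_{21})^r$. We have $C=C_0\times C_*$, where $C_0$ consists of the group $C$ from Lemma \ref{l:cong} and the odd parts of the $S''_\gamma$. We take $r$ so large that the square of the odd part of $|T_i/C_*|$ divides $|C_*|$, and that Lemma \ref{l:transport} holds. We write $T$ and $K$ for either side.

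Let $J$ consist of the involutions in the subgroups $\prod\mathrm D_{2p}\le S_\gamma$, together with the involutions of $A_\gamma,A'_\gamma,A''_\gamma$ for flagged $\gamma$. This is a normal set of nonsquares.

The label $\gamma(g)$ of $g\in T$ is defined as follows. The identity has label $1$. For special $\gamma$, the generators of $A_\gamma$, $A'_\gamma$ and $A''_\gamma$ have label $\gamma$. Every other element has the ordinary label given by its order, flagged if $\langle g\rangle$ meets $J$. The correspondence between matched subgroups preserves labels.

Let $\mc V$ be the free $\mathbb R[x]$-module on the symbols $t_\gamma\|n\|$, where $n$ divides $|T|$ and is an odd multiple of the order of $\gamma$. For a weight with polynomial values, put
\[
\Phi(\alpha)=\sum_gt_{\gamma(g)}\Phi_g(\alpha)\in\mc V .
\]
Let $\mc L$ consist of the vectors in which the coefficient of each $t_\gamma$ has mass zero. Let $\mc L_\ZZ\subseteq\mc L$ consist of those with coordinates in $|T|^{-1}\ZZ[x]$. Let $\mc E\subseteq\mc L$ be the additive group generated by the images under $\Phi$ of the excesses of blocks on both sides.

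The \emph{discrepancy} of a pair of weights is $\Phi(\alpha_1)-\Phi(\alpha_2)$. For a natural pair, only unmatched subgroups contribute to it, so it lies in $\mc L$. For $\alpha$ inflated from $C$, let $p_{\gamma,m}(\alpha)$ be the contribution to the coefficient of $t_\gamma$ in the discrepancy from the elements whose $C$-component has order $m$. It is zero unless $\gamma$ is ordinary.

\begin{lemma}\label{l:transport}
If $r$ is large, then $(2x)^c\sum_{\gamma,m}t_{\gamma(1,m)}\,p_{\gamma,m}(1)\in\mc E$ for all large $c$.
\end{lemma}

\begin{proof}
The label of $g$ depends on its component in the group of Lemma \ref{l:cong} only through the order of that component. So by that lemma, $\sum t_\gamma p_{\gamma,m}(1)$ lies in $\Phi(\mc M(T_1))+\Phi(\mc M(T_2))$. Fix an ordinary $\gamma$, of order $o$, and put $\gamma'=\gamma(1,m)$ and $p=p_{\gamma,m}(1)$. By Lemma \ref{l:M}(a), it suffices to show that $(t_{\gamma'}-t_\gamma)p\in\Phi(\mc M)$. We normalize all polynomials.

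Let $S$ be one of the three groups belonging to $\gamma'$, and let $A$ be its distinguished cyclic subgroup. Let $\alpha\in\mc M$ be inflated from $S\times C_*$. Let $\alpha'$ be its image under the automorphism which exchanges $S$ with the corresponding group belonging to $\gamma$. Only the generators of the two cyclic subgroups change their labels. Hence
\[
\Phi(\alpha-\alpha')=(t_{\gamma'}-t_\gamma)\,\partial\alpha,\qquad
\partial\alpha=\sum_a\Phi_a(\alpha)-\zeta\,\Phi_1(\alpha),\qquad \zeta=\sum_a\Phi_a(1),
\]
where $a$ runs over the generators of $A$.

Let $\mf d$ be the set of elements of $\mc R$ that are sums of such $\partial\alpha$ for some $r$. It is an ideal, since regular orbits of new factors of $C_*$ multiply by $Y$ or $Z$. Its elements of bounded degree in $Y,Z$ form a finitely generated $\ZZ[\frac12,x^{\pm1}]$-module, so one value of $r$ serves for all of them. The degree of $p$ in $Y,Z$ is bounded independently of $r$. It is therefore enough to prove that $p\in\mf d$.

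Put $\mf n=(x-1,Y-3,Z-7)$. Put $\mf z=(3,Y)$ if $7\mid o$, and $\mf z=\mc R$ otherwise. The values of $\zeta$ for $S_{\gamma'}$ and $S'_{\gamma'}$ generate $\mf z$. For these groups, let $\beta$ be the regular orbit of a quotient of order $2$, chosen nontrivial on $A$ if $o$ is even. Then $\partial\beta=-X\zeta$ if $o$ is even, and $\partial\beta=(2-X)\zeta$ if $o$ is odd.

Multiply $\beta$ by $3(x-1)$, by $(x-1)[C_*/C']$ with $C'$ of index $3$, and by $(x-2)(\wh\Lambda-1)$ with $\Lambda=\F,\F_4,\F_8$ modules for $C_*$. These products lie in $\mc M$. The values of $\Phi_1$ on the multipliers generate $(x-1)\mf h+(x-2)\mf n=\mf h\cap\mf n=\mf h\mf n$. Thus
\[
\mf d\supseteq\mf z\mf h\mf n\quad(o\text{ even}),\qquad
\mf d\supseteq(x-1)\bigl(\mf z\mf h\mf n+9YZ\,\mc R\bigr)\quad(o\text{ odd}).
\]
The last term comes from $3(x-1)$ times the regular orbit of $S''_{\gamma'}$.

Next we note that
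\begin{equation}\label{e:ideals}
\mf z\cap\mf h^2\cap\bigl(3\mf n+\mf n^2+(x-1)\bigr)\subseteq\mf z\mf h\cap\mf z\mf n=\mf z\mf h\mf n .
\end{equation}
For $\mf z=(3,Y)$ this holds because $\mf h^2=\mf z\mf h+(x-2)^2$, the bracket lies in $\mf z\mf n+(x-1,Z-7)$, and $\mf z$ meets each of the ideals $(x-2)^2$ and $(x-1,Z-7)$ in its product with that ideal.

Now $p$ is an $\mc R$-combination of the polynomials
\[
\Delta_n=\bigl(f_n(K_1)^N-f_n(K_2)^N\bigr)f_n(Q_1)^2f_n(Q_2)^2\qquad(n\mid o).
\]
These lie in $\mf h^2$ by \eqref{e:Q} and Lemma \ref{l:pair}(c). They also lie in $(N\delta,\delta^2)$, where $\delta=f_n(K_1)-f_n(K_2)\in\mf n$. Further, $p\in\mf z$, because if $7\mid o$, then a power map of order $3$ permutes freely the classes of $3'$-size of elements of order $o$. For even $o$, \eqref{e:ideals} now gives $p\in\mf d$.

For odd $o$, Lemma \ref{l:pair}(b) gives $p=(x-1)p'$, with $p'\in\mf z\cap\mf h^2$ and $p'\in Nq+(x-1)\mc R$ for some $q\in\mc R$. Let $q_0$ be the mass of $q$. Then $p'-\frac N{21}q_0YZ$ lies in the left side of \eqref{e:ideals}, and $9$ divides $N/21$. So again $p\in\mf d$.
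\end{proof}

\section{Spanning and positivity}\label{s:span}

Let $\Omega_*$ be the set of subsets of $T_0=K^N\times Q$, under translation. It contains every transitive $T_0$-set, and its permutation character depends only on element orders. Put
\[
F=k_0\F[T]\ \oplus\ k_1\bigoplus_{\iota\in J}\F[T/\langle\iota\rangle]\ \oplus\ \F[\Omega_*\times C],
\qquad \sigma(L)=\dim F^L .
\]
Then $F=\F[\Omega_F]\otimes\F[C]$ for a $T_0$-set $\Omega_F$, the weight $[F]$ is natural, and
\begin{equation}\label{e:sigma}
\sigma(L)=\frac{|T|}{|L|}\Bigl(k_0+\frac{k_1}2\bigl(|J|+|L\cap J|\bigr)\Bigr)+O(1).
\end{equation}
We will take $k_1$ large in terms of $T$, and $k_0$ much larger.

\begin{lemma}\label{l:P0}
There is $c_0$, depending only on $T$, with the following property. Fix $k\geq1$. Let $n\ge d$, and let integers $0\le s_{\gamma'}\le n$ be given for the special labels. Suppose that $n$ and the $s_{\gamma'}$ are divisible by a suitable constant depending on $T$ and $k$. Then each side has a permutation module $P_0$, of dimension at most $c_0n$ and with multiplicities divisible by $k$, such that:
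\begin{enumerate}[nolistsep,label=(\alph*)]
\item $P_0$ carries a nonsingular pencil;
\item for $V=2(nF\oplus P_0)$, we have $\dim V^g=v_{\gamma(g)}$, with the same numbers $v_\gamma$ on both sides;
\item $v_{\gamma'}=v_\gamma+s_{\gamma'}$ whenever $\gamma'$ is a special label attached to $\gamma$.
\end{enumerate}
In particular, $[V]$ is natural.
\end{lemma}

\begin{proof}
By M\"obius inversion, there is a rational class function $\chi$, depending only on $\langle g\rangle$, whose mean over $\langle g\rangle$ is $s_{\gamma(g)}/2$ if $\gamma(g)$ is special and $0$ otherwise. We make the permutation character of $n\F[\Omega_*\times C]\oplus P_0$ equal to $\chi(g)+\psi(|g|)$, with the same $\psi$ on both sides.

Go through the element orders in decreasing order. Each time, choose $\psi(|g|)$ to be a sufficiently large and divisible multiple of $n$. Then add the required number of copies of $\F[T/\langle g\rangle]\otimes(\F\oplus\F[C])$ for each class of cyclic subgroups of that order. This does not alter the values already fixed. Parts (b) and (c) follow, and Lemma \ref{l:gate}(a) gives (a).
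\end{proof}

A \emph{template} is a direct sum of copies of $F$, copies of $\F[K^N]$, and permutation modules of $Q$, of $C_0$ and of $C_*$. Templates give natural weights. Two subgroups are in the same \emph{class} $\mc C$ if their fixed spaces on each template have the same dimension. Since distinct characters of a monoid are linearly independent, the weights $[R]^2-1$, for templates $R$, span all functions on the set of classes.

Let $1_{\mc C}$ be the indicator of the \emph{matched} subgroups in $\mc C$. The vectors
\[
\Theta(\mc C,\Lambda)=\Phi\bigl(1_{\mc C}(\wh\Lambda-1)\bigr)\in\mc L
\]
are the same on both sides.

\begin{lemma}\label{l:span}
For suitable $k_0$ and $k_1$, there is a finite set $\mc S$ of $C$-modules such that:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item The $\Theta(\mc C,\Lambda)$ with $\Lambda\in\mc S$ span $\mc L$ over $\mathbb R[x]$, and $M_0\mc L_\ZZ\subseteq\mc E$ for some integer $M_0\ge1$.
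\item If $L$ is unmatched, then $t_{\gamma(g)}\theta(g,L)$ is an $\mathbb R[x]$-combination of those with $\sigma(\mc C)>\sigma(L)+c_0$.
\item For some $c$, the module $(x-1)^c\mc V$ lies in the $\mathbb R[x]$-span of the $\Phi([R]^2-1)$, where $R$ runs over the templates built without $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a divisor $n$ of $|T|$, and a label $\gamma$ of order $o$ with $n/o$ an odd integer. Let $S$ be $S_\gamma$ or $S''_\gamma$, with distinguished cyclic subgroup $A$. For $\gamma=1$, take $S=1$.

The product of the other factors of $T$ has a subgroup $B$ of order $n/o$ which is the product of its projections to $K^N$, $Q$, $C_0$ and $C_*$, and which meets $C_*$ nontrivially if $n\ne o$. To find it, take outside $C_*$ a Hall subgroup for the set of odd primes $p$ with $(n/o)_p>|C_*|_p$, and complete it inside $C_*$.

Let $L_S$ be $A$ or, when $S=S_\gamma$, the normal subgroup $A\langle\iota\rangle$, where $\iota\in J$ inverts exactly the $\pi$-part of $A$ for a nonempty set $\pi$ of odd primes dividing $o$. Let $\varepsilon$ be the indicator of the subgroups whose projections to $S\cap Q$, $C_0$ and $C_*$ equal those of $L_S\times B$, and whose projections to $K^N$ and to the rest of $Q$ have the same orders as those of $L_S\times B$. Then $\varepsilon$ is a function of the class. Each subgroup in its support is matched, and lies in the product of its projections. That product has the form $L_S\times B'$ with $|B'|=n/o$.

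The vector $\Phi(\varepsilon)$ involves only symbols $t_{\gamma'}\|n'\|$ with $n'\mid n$. Call the coordinates with $n'=n$ its \emph{top part}. Only the full products $L_S\times B'$ contribute to it. Up to the factor $|T|^{-1}$, the top part is
\[
\sum_{B'}\sum_{u\in\mathbf Z(B')}\sum_a t_{\gamma(au)}\quad\text{if }L_S=A,
\qquad
(x-1)\sum_{B'}\sum_{u\in\mathbf Z(B')}\sum_{a:\,a_\pi=1}t_{\gamma(au)}\quad\text{otherwise}.
\]
Here $a$ runs over the elements of $A$ whose $2$-part has maximal order. By inclusion and exclusion over $\pi$, we obtain $x-1$ times
\begin{equation}\label{e:top}
\sum_{B'}\sum_{u}\ \sum_{\langle a\rangle=A}t_{\gamma(au)} .
\end{equation}
List the ordinary labels by decreasing order, then the special labels, then $1$. The vector \eqref{e:top} is a positive multiple of $t_\gamma$ plus earlier labels. So all the $(x-1)t_\gamma$ are combinations of top parts. Induction on $n$ gives (c).

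Let $\mc L_n\le\mc L$ consist of the vectors involving only divisors of $n$. Their top parts form the free module $\mc G$ on the $t_\gamma$ with $o\ne n$ and the $(x-1)t_\gamma$ with $o=n$. Let $\mc G'\le\mc G$ be spanned by the top parts of the vectors $\Phi(\varepsilon(\wh\Lambda-1))$. Taking $\Lambda=\F$ gives $(x-1)^2\mc G\subseteq\mc G'$. So to prove that $\mc G'=\mc G$, we may work modulo $(x-1)\mc G$.

If $o=n$, then $L_S=A$ and $\Lambda=\F$ give the generator $(x-1)t_\gamma$. We may now set $x=1$. Suppose that $o\ne n$, and use $S=S''_\gamma$. For $L=A\times B'$, the function $\Lambda\mapsto|\Lambda^L|/|\Lambda^g|$ is a character of the monoid of $C$-modules. It determines the subgroup generated by the $C$-component of $g$, and it is nontrivial if that subgroup is the odd part of $A$. So a combination of the $\wh\Lambda-1$ selects exactly these elements $g$. This gives \eqref{e:top} with $u$ restricted to $T_0$, and the same triangularity gives all the $t_\gamma$. Hence $\mc G'=\mc G$.

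By induction, $\mc L_n$ is spanned by the vectors $\Phi(\varepsilon(\wh\Lambda-1))$ belonging to the divisors of $n$. All this holds over $\mathbb Q$, and (a) follows.

For (b), put $n=|g|_2|L|_{2'}$, so that $t_{\gamma(g)}\theta(g,L)\in\mc L_n$. Since $g$ is central in $L$ and $L$ is unmatched, $|L|\ge2n$. If $|L|=2n$, then $L\cap J\subseteq\langle g\rangle$; otherwise the Sylow $2$-subgroup of the projection of $L$ to $K^N$ would be cyclic and central. On the other hand, each group $L_S\times B'$ used for $\mc L_n$ either has order less than $2n$, or has order $2n$ and contains at least three elements of $J$. Now (b) follows from \eqref{e:sigma}.
\end{proof}

A block can be added but not subtracted. A block on side $1$ adds its vector to the discrepancy, and a block on side $2$ subtracts it. The next lemma shows that these moves suffice, if we use the special labels $\gamma^+$. For an integer $\kappa$, let $\mc N_\kappa$ be spanned by the vectors $(t_{\gamma^+}-(x/2)^\kappa t_\gamma)p$, where $\gamma$ is ordinary and $t_\gamma p\in\mc L$.

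\begin{lemma}\label{l:positive}
For each sufficiently large $\kappa$, there is a multiple $M$ of $M_0$ with the following property. Let $v$ belong to a fixed $\ZZ[x]$-basis of $\mc L_\ZZ$, and let $e\ge0$. Then the discrepancy can be changed by either of $\pm Mx^ev$, modulo $\mc N_\kappa$, using $O(1)$ blocks of type (I). For these blocks, $R$ lies in a fixed finite list and $\dim\Lambda\le e+O(1)$.
\end{lemma}

\begin{proof}
Let $\epsilon\in\{0,1\}$, and put $\mc L^1=\mc L$ and $\mc L^0=\mc V$. On side $i$, write
\[
u_i(C',R,\Lambda)=\Phi\bigl([C/C']([R]^2-1)(\wh\Lambda-\epsilon)\bigr)\in\mc L^\epsilon .
\]
Put $E=2\kappa$. The constants $c_1,\dots,c_4$ below do not depend on $\kappa$. Call the vectors $u_1(C,R,\Lambda\oplus e\F)$ and $-u_2(C,R,\Lambda\oplus e\F)$ \emph{basic} if $R$ is a template, $\Lambda\in\mc S\cup\{0\}$ and $e\le E$. They have degree at most $E+c_1$.

By Lemma \ref{l:span}(c) and division by $(x-1)^c$, each element of $\mc L^\epsilon$ of degree at most $E+c_1$ is a linear combination of one of degree at most $c_2$ and of vectors
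\begin{equation}\label{e:cross}
u_1\bigl(C_0\times C',\ a\F[K^N]\oplus R',\ e\F\bigr),\qquad C'\le C_*,\quad e\le E+c_2 .
\end{equation}
Here $R'$ is a module for $Q\times C_0$, and $(a,R')$ lies in a fixed finite list.

We claim that each vector \eqref{e:cross} occurs in a \emph{relation}. By this we mean a positive combination of vectors $u_1$ and $-u_2$ of degree at most $E+c_3$, whose coefficients at the non-ordinary labels have degree at most $c_3$.

Elements with non-ordinary labels lie in $Q\times C_0$. So for $a=0$ we can take $u_1-u_2$. For $a\ge1$, put $\omega_i=\sum_w\|(K_i^N)_w\|$, with $w$ running over $2a\F[K_i^N]$. At a non-ordinary label, the coefficient of $\Phi([C_*/C'][R]^2)$ is $\omega_i\|C'\|/|C'|$ times a polynomial depending only on $R'$ and the label.

Let $s$ be the sum of the $\|m\|$ over the divisors $m$ of $|C_*|/|K^N|_{2'}$. Every subgroup of $K_i^N$ is a stabilizer, so each $\|C'\|$ occurs in $\omega_is$, multiplied by some power of $x$. Varying $C'$ and $e$, we can therefore form positive combinations that multiply $\omega_1$ by $x^k\omega_2s$ on side $1$ and $\omega_2$ by $x^k\omega_1s$ on side $2$. These cancel at the non-ordinary labels. The terms arising from the $-1$ in $[R]^2-1$ are cancelled there by vectors with $R=\F$, which are available with either sign. The terms arising from $\epsilon$ have bounded degree. A suitable $k$ makes our vector occur, unless $e$ is bounded, in which case the vector is a relation by itself. This proves the claim.

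Fix one relation for each vector \eqref{e:cross}. Let $\mc K$ be the convex cone generated by the basic vectors, the terms of these relations, and the elements of $\mc N_\kappa$ of degree at most $4\kappa$. Let $\phi$ be a linear functional that is nonnegative on $\mc K$. We show that $\phi$ vanishes on $\mc K$.

First we prove, by descending induction on $\sigma(\mc C)$, that $\phi$ kills $\Phi(1_{\mc C}(x^e\wh\Lambda-\epsilon))$ for $\Lambda\in\mc S\cup\{0\}$. The allowed range of $e$ starts at $e\le E$ and shrinks by a constant at each step.

Expand $\phi(u_i(C,jF\oplus R,\Lambda\oplus e\F))$ in the exponentials $4^{j\sigma}$. By induction and Lemma \ref{l:span}(b), the terms with $\sigma$ above the current value vanish, and so do the unmatched terms at the current value. The remaining leading coefficient is the same on both sides. Letting $j\to\infty$ shows that it is nonnegative on side $1$ and nonpositive on side $2$, so it is zero. Varying $R$ separates the classes, and the induction is complete.

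By Lemma \ref{l:span}(a), $\phi$ now kills $\mc L^\epsilon$ in degrees up to $E-c_4$. For $\epsilon=0$ we also use the classes of the subgroups $A_\gamma$ and $1$, which supply nonzero mass in each label separately. Since $\phi$ kills the chosen elements of $\mc N_\kappa$, it kills the vectors of $\mc L^\epsilon$ with only ordinary labels in degrees up to $E-c_4+\kappa$. For large $\kappa$, it therefore kills each relation, and hence each of its terms. So it kills $\mc L^\epsilon$ in degrees up to $E+c_1$, and in particular the basic vectors.

Thus $\mc K$ is a linear subspace containing all vectors of $\mc L$ of degree at most $E$. Its generators can be taken rational.

By the case $\epsilon=0$, a positive multiple $M'v$ is congruent modulo $\mc N_\kappa$ to a sum of vectors $u_1$ and $-u_2$. Replace each $\Lambda$ in this sum by $\Lambda\oplus e\F$, and install the corresponding blocks. The discrepancy changes by $M'x^ev-v'$, where $v'\in\mc L$ is independent of $e$ and has degree at most $\log_2|T|$. By the case $\epsilon=1$, further blocks supply a positive multiple of $v'$. The same applies to $-v$, and we take a common multiple.
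\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first fix the constants. Choose $k$ such that $2^k\equiv1$ modulo the odd part of $M_0$. Choose $\kappa$ as in Lemma \ref{l:positive} and $c$ as in Lemma \ref{l:transport}, both divisible by the constant of Lemma \ref{l:P0}. This determines $M$. Put $M_1=M\prod_{\Lambda\in\mc S}|\Lambda|$.

Replacing $F$ by a multiple of itself scales $\sigma$ and $c_0$ by the same factor. So we may assume that $[F]\equiv1$ modulo the odd part of $M$. Fix expressions as in Lemma \ref{l:span}(b), and choose $\rho<1$ such that $\sigma(L)+c_0\le\rho\,\sigma(\mc C)$ in all of them. Choose $\vartheta<1$ with
\[
\rho<\vartheta^6,\qquad \vartheta^5+4(1-\vartheta)<1 .
\]
Fix a finite set $\mc T$ of templates whose weights $[R]^2-1$ span the functions on classes.

Let $n$ be large and suitably divisible. Call a quantity \emph{small} if it is bounded by a fixed power of $\log n$. Put $n_s=\lfloor\vartheta^sn\rfloor$. A \emph{stage} is an integer $s\ge5$ with $n_s\ge\log\log n$.

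A \emph{switch} of type $(j,e,\Lambda,R)$ in a pencil is a possible modification which keeps the underlying module and adds
\begin{equation}\label{e:switch}
[F]^{2j}([R]^2-1)\,x^e(\wh\Lambda-1)
\end{equation}
to the excess, whatever the positions of the other switches.

\begin{lemma}\label{l:switches}
Fix integers $c'$ and $w$, with $M_1\mid w$. For large $n$, there are small integers $c'=E_5\le E_6\le\cdots$, free $C$-modules $W\le D$ of small dimension, and on each side a pencil over $D$ on $n'F$, with $n-n'$ at least a fixed positive multiple of $n$, such that the following hold.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item There are $w$ switches of type $(j,e,\Lambda,R)$ whenever $s$ is a stage, $n_{s+1}<j\le n_s$, $0\le e\le E_s$, $\Lambda\in\mc S$ and $R\in\mc T$.
\item With all switches off, the excess is $(2^q-1)(\wh W-1)+\beta$, where $\beta$ has values in $M\ZZ[x]$. Here $q\ge d$ is small, and $2^q\equiv1$ modulo the odd part of $M$.
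\item The weight $\beta$ is a sum over the stages of natural weights $\beta_s$. The polynomial $\beta_s(g,L)$ has degree at most $E_{s+1}-c'$, and its coefficients are bounded by a small multiple of $4^{n_{s-1}\sigma(L)}$.
\item The module $D$ has $n$ free submodules of rank at least $|C|(\max E_s+c')$ which meet each other trivially and avoid the support in all positions of the switches.
\end{enumerate}
The ranks of $W$ and $D$ tend to infinity and can be made divisible by any given constant.
\end{lemma}

\begin{proof}
We apply the constructions of Section \ref{s:pencils} to multiples of $F=\F[\Omega_F]\otimes\F[C]$, one orbit of $\Omega_F$ at a time. This is also possible for blocks made from templates, since a template is a sum of modules $\F[\omega]\otimes E$ with $\omega$ an orbit of $\Omega_F$ and $E$ a $C$-module. The unused part of a multiple of $F$ is always filled with nonsingular scalar pencils.

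\medskip
\textbf{Step 1}: \emph{Switches for a window of values of $j$.}

Let $D'=E_0\otimes\F_2^{u}$, where $u=\lceil3\log_2n\rceil$ and $E_0$ is a free module containing the direct sum of $w|\mc T|$ copies of each $\Lambda\in\mc S$. Put $h'=\dim D'=O(\log n)$, and let $l\le n$.

For each $i$ with $2^i\le l/h'$, put on $2^ih'F$ a scalar pencil whose kernel is the tensor product of $E_0$ with the $i$-th coordinate hyperplane. For $0\le j<l$, choose distinct nonzero $v_j\in\F_2^u$ whose zero coordinates among these $i$ give the binary digits of $\lfloor j/h'\rfloor$. The submodules $\Lambda\otimes v_j$ meet pairwise trivially. For each of them, use Lemma \ref{l:gate}(b) to extend the zero pencil over $\Lambda\otimes v_j$ on $(j\bmod h')F$, and add the result. Now all nonzero elements of $\Lambda\otimes v_j$ have the same radical, and it is isomorphic to $2jF$.

For each $\Lambda\otimes v_j$, add one more summand, on $O(\log^2n)$ copies of $F$. It is nonsingular when \emph{off}. When \emph{on}, it is a block of type (I) for $R$, with $C'=C$, supported in $\Lambda\otimes v_j$. Altogether we have used $O(l\log^3n)$ copies of $F$.

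Pull this pencil back to $e\F\oplus D'$. Turning a summand on changes $\Lambda(v)$ only if the component of $v$ in that summand is a nonzero element of $R\oplus R^*$ and its other component lies in the radical $2jF$. For these $v$, it changes $\Lambda(v)$ from $e\F$ to $e\F\oplus\Lambda$. This is \eqref{e:switch}. If the radical of all these elements $\lambda$ is enlarged by a common $2mF$, then $j$ is replaced by $j+m$.

\medskip
\textbf{Step 2}: \emph{The parameter spaces.}

At stage $s$ we use windows of length about $n_s/\log^4n$. So we reserve $O(\log^4n)$ copies of $e\F\oplus D'$ for each $e\le E'_s$, where $E'_s$ is defined as follows. Let $W_s$ be the direct sum of the spaces reserved up to stage $s$. Fix $s_1\ge5$ with $\vartheta^{s_1}<1-\vartheta$. Put $E'_5=c'$, and
\[
E'_{s+1}=\dim W_s+c'\quad(s\le s_1),\qquad E'_{s+1}=E'_s+h'+c'\quad(s>s_1).
\]
Since $s_1$ is constant and there are $O(\log n)$ stages, all these numbers are small.

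Let $W$ be a free module of small dimension containing all the $W_s$. Let $D=W\oplus(E_1\otimes\F_2^u)$, with $E_1$ free of small rank at least $|C|(\max E'_s+\dim W+c')$. The submodules $E_1\otimes v$ meet pairwise trivially. We use a small number of them below, and the rest give (d).

Call a stage \emph{early} if $n_s\ge d^2\log^5n$, and \emph{late} otherwise. Put $E_s=E'_s$ for early stages, and $E_s=E'_s+\dim W$ afterwards.

\medskip
\textbf{Step 3}: \emph{The pencil.}

Put $\varphi_s=n_{s+2}$ for $s\le s_1$, and $\varphi_s=2d$ for $s>s_1$. For $5\le s\le s_1$, take a scalar pencil with kernel $W_s$ on $(\varphi_s-\varphi_{s+1})F$. Take one with kernel $W$ on $2dF$. Together they use $n_7$ copies of $F$, and they give the common radical $2\varphi_sF$ on the spaces reserved at stage $s$.

Consider a space reserved at an early stage $s$. Take the pencil of Step 1 on $aF$, and add a zero pencil on $a'F$. Here $a$ and $a'$ are multiples of $d+2$, and $a=o(n_s)$. Combine all these pencils by Lemma \ref{l:glue}. The window then begins at $\varphi_s+a+2a'$. Since $n_{s+1}-\varphi_s$ is at least a fixed multiple of $n_s$, we can choose the numbers $a'$ so that the windows cover $(n_{s+1},n_s]$ and begin below $n_s$. The combined pencil uses at most $4(1-\vartheta)n+o(n)$ copies of $F$.

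At the late stages we install each switch separately. Over $\Lambda$, take the zero pencil on $jF$ together with one off/on summand, and pull back to $e\F\oplus\Lambda$. Embed $e\F\oplus\Lambda$ in its own $E_1\otimes v$, and apply Lemma \ref{l:gate}(b). These switches use a small number of copies of $F$ in total. This proves (a), and the choice of $\vartheta$ gives the bound on $n'$.

\medskip
\textbf{Step 4}: \emph{The excess with all switches off.}

Now every $\Lambda(v)$ is a submodule. Every intersection of radicals is a multiple of $F$, with the same multiplicity on both sides. By inclusion and exclusion, the excess is natural and is divisible by the odd part of $M$ in $\ZZ[\frac12][x]$. The late switches contribute a multiple of $M$, because $M_1\mid w$.

The other vectors with $\Lambda(v)\ne0$, together with $0$, form a union of cosets of the radical $4dF$ of the pencil with kernel $W$. So their contribution is $[F]^{4d}\alpha'-(\wh W-1)$, where $\alpha'$ has values in $2^{-d}\ZZ[x]$. Choose $q$ between $2d$ and $3d$ with $2^q\equiv1$ modulo the odd part of $M$. Then (b) follows.

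For (c), assign each nonzero $v$ with $\Lambda(v)\ne0$ to a stage. If $v$ has a nonzero component in the combined pencil or in a late switch, use the stage to which that component belongs. Otherwise $\Lambda(v)$ is some $W_s$ or is $W$, and we use $s$ or the last early stage, respectively. We also assign the term $-(2^q-1)(\wh W-1)$ to the last early stage. The vectors assigned to $s$ satisfy $\dim\Lambda(v)\le E_{s+1}-c'$. They lie in a small number of submodules $2mF$ with $m\le n_{s-1}$. This gives (c).
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:main}.}
Apply Lemma \ref{l:switches} with sufficiently large constants $c'$ and $w$. Apply Lemma \ref{l:P0} with
\[
s_{\gamma^+}=\kappa,\qquad s_{\gamma(1,m)}=\frac{\dim D}m-c,\qquad s_{\gamma(2,m)}=\frac{\dim W}m-c .
\]
Extend the pencils to $P=nF\oplus P_0$ by nonsingular ones. By Lemma \ref{l:switches}(d), there is room to insert any small number of further blocks without changing $P$ or $D$.

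By Lemma \ref{l:formula}, the substitution $t_\gamma\mapsto(x/2)^{v_\gamma}$ turns the discrepancy of the weights $\alpha_b$ into $f(G_1)-f(G_2)$, where $G_i$ is the group $G_b$ of side $i$. This substitution kills $\mc N_\kappa$. We will bring the discrepancy into its kernel.

\medskip
\textbf{Step 1}: \emph{The congruence.}

With all switches off,
\[
\alpha_b=([V]-2^q)+\wh D+(2^q-1)\wh W+\beta .
\]
Since $D$ and $W$ are free, the discrepancy of $\wh D+(2^q-1)\wh W$ has the same image under the substitution as
\begin{equation}\label{e:moved}
(x/2)^c\sum_{\gamma,m}\Bigl(t_{\gamma(1,m)}\,p_{\gamma,m}([D])+(2^q-1)\,t_{\gamma(2,m)}\,p_{\gamma,m}([W])\Bigr).
\end{equation}
We replace it by \eqref{e:moved}, and call the resulting total vector $\delta$.

The weights $[V]-2^q$, $[D]-2^q$ and $(2^q-1)[W]$ are divisible by $2^cM_0$. By Lemmas \ref{l:transport} and \ref{l:span}(a), the sum of \eqref{e:moved} and the discrepancy of $[V]-2^q$ lies in $\mc E\cap\mc L_\ZZ$. Its degree is bounded. So it lies in a finitely generated group independent of $n$, and is an integer combination of the vectors of a fixed finite set of blocks.

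Modulo $M\mc L_\ZZ$, the coefficients in such a combination can be taken bounded and of either sign. The discrepancy of $\beta$ lies in $M\mc L_\ZZ$. Hence, after inserting $O(1)$ blocks, we have $\delta\in M\mc L_\ZZ$.

\medskip
\textbf{Step 2}: \emph{Making $\delta$ small.}

Using Lemma \ref{l:span}, write
\[
\delta=\sum_{e,\Lambda,\mc C}a(e,\Lambda,\mc C)\,x^e\,\Theta(\mc C,\Lambda).
\]
For the discrepancies of $[V]-2^q$ and $\beta$, use the fixed expressions for the unmatched terms. The remaining terms have bounded degree and coefficients $2^{O(d)}$. We take $c'$ to exceed the degrees in all these expressions by at least $\max_{\Lambda\in\mc S}\dim\Lambda$.

Define the \emph{$j$-size} of the row $(e,\Lambda)$ to be $\max_{\mc C}|a(e,\Lambda,\mc C)|\,4^{-j\sigma(\mc C)}$. The row is \emph{active} at stage $s$ if $e\le E_s$. We run through $j=n_5,n_5-1,\dots$, and stop at $j=c''\log\log n$ for a large constant $c''$.

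At each $j$ we turn on switches of type $(j,e,\Lambda,R)$ in each active row, in multiples of $M_1$. This keeps $\delta$ in $M\mc L_\ZZ$. The matched subgroups in such a switch change $a(e,\Lambda,\mc C)$ by $\pm4^{j\sigma(\mc C)}([R]^2-1)(\mc C)$, the sign depending on the side. By the choice of $\mc T$, we can reduce the $j$-size of the row to at most a constant $w_0$. If the $j$-size was at most $w_1=4^{\dim F}w_0+1$ beforehand, this needs at most a constant number $w$ of switches of each type. This determines $w$.

The unmatched subgroups produce errors, which we rewrite by the fixed expressions. At stage $s$ they affect only rows with $e\le E_{s+1}$. Their total at step $j$ is at most a small multiple of $4^{\rho j\sigma(\mc C)}$, so its $(j-1)$-size is at most $1$. Hence an active row has $(j-1)$-size at most $w_1$ at the next step.

Consider a row that first becomes active at a stage $s>5$. It has received contributions only from the $\beta_{s'}$ with $s'\ge s-1$ and from the switches of stage $s-1$. These total at most a small multiple of $n_{s-1}4^{\rho n_{s-2}\sigma(\mc C)}$. For $s=5$, the total is at most a small multiple of $4^{\rho n\sigma(\mc C)}$. Since $\rho<\vartheta^6$, the $n_s$-size of the row is at most $1$ in both cases. So the process continues to the end.

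When it stops, all coefficients are small. This includes the rows that never became active, by the same estimate.

\medskip
\textbf{Step 3}: \emph{Exact equality.}

Now $\delta\in M\mc L_\ZZ$ has small coefficients and degree at most $\max E_s+O(1)$. By Lemma \ref{l:positive}, inserting a small number of blocks brings $\delta$ into $\mc N_\kappa$. They fit into the submodules of Lemma \ref{l:switches}(d), since $c'$ is large. Then $f(G_1)=f(G_2)$.

The largest monomial of $f(G_i)$ is $\|G_i\|$, so $|G_1|=|G_2|$. Comparing the other coefficients shows that the two groups have the same number of classes of each size. Each $G_i$ is an extension of a $2$-group by $T_i$. Thus $G_2$ is solvable, while $G_1$ maps onto $\mathrm{PGL}_2(7)$.
\qed

\end{document}
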